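\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Sp}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\begin{document}

\title[Pinching up to and beyond the Clifford value]{Pinching theorems for complete submanifolds in the sphere, up to and beyond the Clifford value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every $n\ge3$ there is $\eps(n)>0$ such that a complete minimal hypersurface of $\Sp^{n+1}$ with $|A|^2\le(1+\eps)n$ is totally geodesic, covers a Clifford torus, or is one of Otsuki's rotation hypersurfaces. The analogous statement holds, with the same $\eps$, for every constant mean curvature. This carries the classification of Magliaro, Mari, Roing \& Savas-Halilaj past its optimal threshold. In arbitrary codimension, we show that a complete minimal submanifold with $|A|^2\le n$ is compact unless it covers a Clifford torus $\Sp^1\times\Sp^{n-1}$. Together with a recent theorem of Ge, Jia \& Li on compact submanifolds, this replaces the constant $np/(2p-1)$ by the optimal constant $n$. We also extend the theorem of Santos on parallel mean curvature to complete submanifolds of every dimension $n\ge3$. The proofs rest on the splitting theorem, a flux formula, and a coercive estimate for the deviation from having two principal curvatures.
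\end{abstract}

\maketitle

\section{Introduction}

We write $\Sp^m(r)$ for the round sphere of radius $r$, $\Sp^m_c$ for the one of curvature $c$, and $\Sp^m=\Sp^m(1)$. Manifolds are connected and have no boundary, and submanifolds are described up to congruence.

Let $f:M^n\to\Sp^{n+p}$ be a minimal immersion with second fundamental form $A$. The theorems of Simons \cite{simons}, Lawson \cite{lawson} and Chern, do Carmo \& Kobayashi \cite{chern} say that, if $M^n$ is compact and $|A|^2\le np/(2p-1)$, then $M^n$ is totally geodesic, or it covers the Veronese surface or one of the Clifford tori
\[
T^{n,k}=\Sp^k\big(\sqrt{k/n}\big)\times\Sp^{n-k}\big(\sqrt{(n-k)/n}\big)\subset\Sp^{n+1},
\]
on which $|A|^2=n$. For a hypersurface with constant normalized mean curvature $H\ge0$ (a \emph{CMC hypersurface}), let $\Phi$ be the traceless part of $A$ and let $b(n,H)$ be the positive root of
\begin{equation}\label{poly}
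P(x)=x^2+\frac{n(n-2)}{\sqrt{n(n-1)}}\,Hx-n(1+H^2).
\end{equation}
Alencar \& do Carmo \cite{alencar} showed that a compact CMC hypersurface with $|\Phi|\le b(n,H)$ is totally umbilic or covers a product of two spheres. Using a conformal change of metric, Magliaro, Mari, Roing \& Savas-Halilaj \cite{mmrs} proved that both classifications remain true for complete $M^n$. For $n\le6$ they also extended part of the theorem of Santos \cite{santos} on submanifolds with parallel mean curvature.

We improve these results in two directions. For hypersurfaces we continue the classification above $b(n,H)$, and in higher codimension we reach the optimal constant.

We start with hypersurfaces. As soon as $|\Phi|$ is allowed to exceed $b(n,H)$, the function $|\Phi|^2$ need not be subharmonic, the Ricci curvature may be negative somewhere, and the conformal factor $b^2-|\Phi|^2$ of \cite{mmrs} is no longer positive. Moreover, new examples appear. We call $f$ a \emph{rotation hypersurface} if the universal cover of $M^n$ is $\R\times\Sp^{n-1}$ and $f$ lifts to
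\begin{equation}\label{rot}
(t,y)\longmapsto\big(\Gamma(t),r(t)y\big)\in\Sp^{n+1}\subset\R^2\times\R^n,\qquad r>0,
\end{equation}
with $t$ the arclength of the profile curve. The CMC ones are well understood \cite{otsuki,dajczer,perdomo}. Their principal curvature of multiplicity $n-1$ is $H+Kr^{-n}$ for a constant $K$, and
\begin{equation}\label{ode}
(r')^2+r^2+r^2(H+Kr^{-n})^2=1,\qquad |\Phi|^2=n(n-1)K^2r^{-2n}.
\end{equation}
Our main result is that no other new examples appear in a range of definite size above the threshold.

\begin{theorem}\label{main}
For every $n\ge3$ there is $\eps=\eps(n)>0$ with the following property. Let $f:M^n\to\Sp^{n+1}$ be a complete immersed hypersurface with constant mean curvature $H\ge0$, and suppose that
\[
|\Phi|^2\le(1+\eps)\,b^2(n,H),
\]
which for $H=0$ reads $|A|^2\le(1+\eps)n$. Then one of the following holds:
\begin{enumerate}[\rm(a)]
\item $M^n$ is a totally umbilic sphere;
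\item $M^n$ covers a product $\Sp^k(r)\times\Sp^{n-k}(\sqrt{1-r^2})$, with $1\le k\le n-1$;
\item $f$ is a rotation hypersurface \eqref{rot}, and $r$ is a non-constant solution of \eqref{ode}.
\end{enumerate}
\end{theorem}

\begin{remark}\label{comments}
Several points deserve mention.
\begin{enumerate}[\rm(1)]
\item Case (c) occurs for every $H\ge0$, however small $\eps$ is. Indeed, for $K>0$ the function $r^2+r^2(H+Kr^{-n})^2$ is strictly convex in $r$. When its minimum equals $1$, we get the product $\Sp^1\times\Sp^{n-1}$ with $|\Phi|=b(n,H)$. For slightly smaller $K$, the radius oscillates in a short interval and $|\Phi|$ stays close to $b(n,H)$.

\item The constant $\eps$ does not depend on $H$. It is obtained by a compactness argument, and we do not give a numerical value for it.

\item To our knowledge the theorem is new even for compact minimal hypersurfaces. The second pinching theorems of Peng \& Terng \cite{peng}, Ding \& Xin \cite{dingxin} and Lei, Xu \& Xu \cite{lxx} assume compactness and also the lower bound $|A|^2\ge n$. The last of them gives rigidity for $n\le|A|^2\le n+n/18$. We do not improve that explicit range, but we need neither of the two assumptions. In particular, a \emph{complete} minimal hypersurface with $n\le|A|^2\le(1+\eps)n$ covers a Clifford torus: in case (c) we would have $r''=(|A|^2/n-1)r\ge0$ by \eqref{second} below, while a bounded convex function on $\R$ is constant.

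\item The theorem is false for $n=2$. The ruled minimal surfaces $(s,t)\mapsto(e^{it}\cos s,e^{i\tau t}\sin s)$ have $|A|^2=2\tau^2(\cos^2s+\tau^2\sin^2s)^{-2}$, which is close to $2$ for $\tau$ close to $1$. For $\tau\ne1$ they are not rotational, because the level curves of $|A|$ are asymptotic lines.

\item The list (a)--(c) is not exhaustive in high codimension, since there are linearly full minimal submanifolds of $\Sp^{2n+1}$ with constant $|A|^2$ arbitrarily close to $n$; see \cite[Theorem 1.1]{dlyz}. It is exhaustive for minimal submanifolds with flat normal bundle if we take $\eps<1$. Indeed, by Li \& Xu \cite{lixu}, a complete one with $n\ge3$ and $|A|^2<2n$ lies in a great $\Sp^{n+1}$.

\item Our tools have known antecedents. The conserved flux in Section 2 is a version of the balancing formula of Korevaar, Kusner \& Solomon \cite{kks}. Pointed limits and Clifford cylinders are used by Ding, Li, Yang \& Zhang \cite{dlyz} in their work on Lu's conjecture. That a hypersurface made of almost round necks should be rotationally symmetric is a principle familiar from mean curvature flow \cite{brendle}, although our proof is different.
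\end{enumerate}
\end{remark}

The central step of \cite{mmrs} is a compactness theorem under the assumption $|\Phi|<b(n,H)$, which implies $\Ric\ge0$. We show that the Ricci bound alone is enough. For related results on compact submanifolds with infinite fundamental group, see \cite{cheng,onti}.

\begin{theorem}\label{ricci}
Let $f:M^n\to\Sp^{n+1}$, $n\ge3$, be a complete CMC hypersurface whose universal cover is not compact.
\begin{enumerate}[\rm(i)]
\item If $\Ric\ge0$, then $M^n$ covers a product $\Sp^1(\sqrt{1-r^2})\times\Sp^{n-1}(r)$.
\item There is $\eps'(n)>0$ such that, if $H=0$ and $\Ric\ge-\eps'(n)$, then $f$ is a rotation hypersurface.
\end{enumerate}
\end{theorem}

We now turn to higher codimension. For compact minimal submanifolds and $p\ge2$, Li \& Li \cite{lili} and Chen \& Xu \cite{chenxu} obtained the constant $2n/3$. Lu \cite{lu} weakened their hypothesis to $|A|^2+\lambda_2\le n$, where $\lambda_2$ is the second eigenvalue of the Gram matrix of the shape operators, and Lu's theorem was extended to complete submanifolds in \cite{dlyz}. Very recently Ge, Jia \& Li \cite[Theorem 1.2 and Remark 1.3]{gjl} gave a computer-assisted proof of the following optimal statement.

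\begin{quote}
(GJL) \emph{A compact minimal submanifold $M^n\to\Sp^{n+p}$ with $n\ge3$, $p\ge2$ and $|A|^2\le n$ is totally geodesic, or covers a Clifford torus in a great $\Sp^{n+1}$, or $n=4$, $p\ge3$ and it is the standard $\mathbb{CP}^2$ in a great $\Sp^7$.}
\end{quote}

We settle the non-compact case, independently of \cite{gjl}.

\begin{theorem}\label{minimal}
Let $n\ge3$, $p\ge1$, and let $f:M^n\to\Sp^{n+p}$ be a complete minimal immersion with
\[
|A|^2\le n.
\]
Then either $M^n$ is compact with finite fundamental group, or it covers the Clifford torus $T^{n,1}$ in a great $\Sp^{n+1}$. Consequently, {\rm(GJL)} remains true with ``complete'' in place of ``compact''.
\end{theorem}

The non-compact rotation hypersurfaces in Remark \ref{comments}(1) show that the constant $n$ cannot be raised, for any $p$. Theorem \ref{minimal} is a special case of a result for parallel mean curvature, which is stated and proved in Section 3. That result removes both the restriction $n\le6$ and the strengthening of Santos' condition needed in \cite[Theorem 3.1]{mmrs}.

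\section{Proof of Theorems \ref{main} and \ref{ricci}}

From now on $n\ge3$. It is convenient to work in Euclidean space. Let $F:(M^n,g)\to\R^N$ be an isometric immersion with second fundamental form $\alpha$ and normalized mean curvature vector $\cH$. We identify tangent vectors with their images under $dF$, and set $\Phi=\alpha-\cH g$, $\Phi_\cH=\ip{\Phi}{\cH}$ and
\[
Q=|\Phi|^2+\frac{n(n-2)}{\sqrt{n(n-1)}}\,|\Phi_\cH|-n|\cH|^2 .
\]
Suppose that $F$ comes from an immersion $f$ into $\Sp^{n+p}_c$ with mean curvature vector $\bH$ of length $H$. Then $\cH=\bH-cf$. Hence $\cH$ is parallel exactly when $\bH$ is, the two traceless tensors coincide, $\Phi_\cH=\Phi_\bH$ and $|\cH|^2=c+H^2$. For a hypersurface of the unit sphere, $Q=P(|\Phi|)$.

We begin with an algebraic lemma. The inequality goes back to Leung \cite{leung}; we need its equality case.

\begin{lemma}\label{alg}
Every unit tangent vector $T$ satisfies $\Ric(T,T)\ge-\frac{n-1}{n}Q$. If equality holds and $\cH\neq0$, then $\Phi_\cH(T,T)\le0$ and there are normal vectors $\xi$ and $\zeta\ne0$ such that
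\begin{equation}\label{shape}
\alpha(T,T)=\xi,\qquad\alpha(T,Y)=0,\qquad\alpha(Y,Y')=\ip{Y}{Y'}\zeta\qquad\text{for all }Y,Y'\perp T.
\end{equation}
\end{lemma}

\begin{proof}
In an orthonormal basis with $e_1=T$, the Gauss equation gives
\[
\Ric(T,T)=(n-1)|\cH|^2+(n-2)\Phi_\cH(T,T)-\sum_j|\Phi_{1j}|^2 .
\]
Since $\Phi$ is traceless,
\[
|\Phi|^2\ge\frac n{n-1}|\Phi_{11}|^2+2\sum_{j\ge2}|\Phi_{1j}|^2\ge\frac n{n-1}\sum_j|\Phi_{1j}|^2 .
\]
In the same way $\Phi_\cH(T,T)\ge-\sqrt{(n-1)/n}\,|\Phi_\cH|$, and the inequality follows. As $n\ge3$, equality forces $\Phi_\cH(T,T)\le0$, as well as $\Phi_{1j}=0$ and $\Phi_{jl}=-\delta_{jl}\Phi_{11}/(n-1)$ for $j,l\ge2$. This is \eqref{shape} with $\zeta=\cH-\Phi_{11}/(n-1)$, and $\ip\zeta\cH\ge|\cH|^2>0$.
\end{proof}

The next fact is standard; a detailed proof for minimal submanifolds of spheres is in \cite[Section 4]{dlyz}.

\begin{lemma}\label{cpt}
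Let $F_j:M_j^n\to\R^N$ be complete immersions with parallel mean curvature, $|\alpha_j|\le C$ and $F_j(o_j)=0$. Along a subsequence, there are a complete immersion $F_\infty:(M_\infty,o)\to\R^N$ with parallel mean curvature, an exhaustion of $M_\infty$ by open sets $U_j$, and embeddings $\varphi_j:U_j\to M_j$ with $\varphi_j(o)=o_j$, such that $F_j\circ\varphi_j\to F_\infty$ smoothly on compact sets.
\end{lemma}

\begin{proof}
The sectional curvatures are bounded. Geodesics are curves in $\R^N$ of curvature at most $C$, so geodesic loops cannot be short, and the injectivity radii are bounded below. Near each point, $F_j$ is the graph, over a ball of fixed radius, of a map with bounded first and second derivatives. Schauder estimates for $\Delta F=n\cH$, combined with $d\cH=-dF\circ A_\cH$, then bound all derivatives of $\alpha_j$. The theorems of Cheeger--Gromov and Arzel\`a--Ascoli give the claim.
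\end{proof}

We say that $F$ is a \emph{cylinder} if $M^n=\R\times\Sp^{n-1}(r)$ and $F(t,y)=(\Gamma(t),y)\in\R^{N-n}\times\R^n$, where $\Gamma$ parametrizes a line or a circle by arclength. The following proposition replaces the conformal method.

\begin{proposition}\label{flux}
Let $F:M^n\to\R^N$ be complete, simply connected and non-compact, with parallel mean curvature $\cH\ne0$. Assume one of the following:
\begin{itemize}
\item[\rm(A)] $Q\le0$;
\item[\rm(B)] $F$ is a hypersurface of a unit sphere $\Sp^{n+1}$, and $\Ric\ge0$.
\end{itemize}
Then $F$ is a cylinder.
\end{proposition}

\begin{proof}
In both cases $\Ric\ge0$. The scalar curvature $n^2|\cH|^2-|\alpha|^2$ is thus non-negative, and $\alpha$ is bounded. Both (A) and (B) pass to the limits of Lemma \ref{cpt}.

\textbf{Claim 1:} \emph{If $M^n$ contains a line, then $F$ is a cylinder, whether or not $M^n$ is assumed simply connected.}

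By the splitting theorem \cite{cg}, $M^n=\R\times L$ and $T=\partial_t$ is parallel. We first check that \eqref{shape} holds everywhere, with $\zeta\ne0$. In case (A) this follows from Lemma \ref{alg}, because $\Ric(T,T)=0$. In case (B), let $A$ be the shape operator of a local unit normal $\nu$. The Gauss equation for $R(T,Y)=0$ reads
\[
T\wedge Y+AT\wedge AY=0\qquad\text{for all }Y\perp T.
\]
So $AT$ is non-zero and lies in every plane containing $T$. As $n\ge3$, we get $AT=\mu T$ with $\mu\neq0$, and then $AY=-Y/\mu$. This is \eqref{shape}, and $\zeta\ne0$ because it has a component normal to the sphere.

Since $T$ is parallel, the Codazzi equations give $\nabla^\perp_T\zeta=0$ and $\nabla^\perp_Y\xi=0$ for $Y\perp T$. Because $\xi+(n-1)\zeta=n\cH$ is parallel, so are $\xi$ and $\zeta$. The Gauss equation gives $\ip\xi\zeta=0$. Therefore
\[
d\zeta(T)=0,\qquad d\zeta(Y)=-|\zeta|^2Y,\qquad d\xi(T)=-|\xi|^2T .
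\]
It follows that $y=-\zeta/|\zeta|^2$ is independent of $t$ and that $\Gamma=F-y$ depends only on $t$. Moreover $\Gamma'=T$ and $\Gamma'''=-|\xi|^2\Gamma'$, so $\Gamma$ is a line or a circle. The $n$-dimensional space $V=TL\oplus\R\zeta$ is preserved by differentiation in $\R^N$. Hence it is constant, and it is orthogonal to $\Gamma'$. Finally, $y$ is a local isometry from the complete manifold $L$ to the sphere of radius $1/|\zeta|$ in $V$. This sphere is simply connected, so $y$ is an isometry.

\textbf{Claim 2:} \emph{For any $z,v\in\R^N$ and $G=F-z$, the vector field}
\[
X=\big(1+\ip G\cH\big)v^\top-\ip v\cH\,G^\top
\]
\emph{is divergence free.}

We have $\dv v^\top=n\ip v\cH$ and $\dv G^\top=n(1+\ip G\cH)$. As $\cH$ is parallel, we also have $\nabla\ip G\cH=-A_\cH G^\top$ and $\nabla\ip v\cH=-A_\cH v^\top$. The four terms of $\dv X$ cancel in pairs, by the symmetry of $A_\cH$.

\textbf{Claim 3:} \emph{The manifold $M^n$ contains a line.}

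Let $\gamma$ be a ray, and apply Lemma \ref{cpt} to $F-F(o_j)$ with $o_j=\gamma(j)$. The geodesics $\gamma(j+\cdot)$ subconverge to a line in $M_\infty$. By Claim 1, the limit $F_\infty$ is a cylinder.

Let $\Sigma=\{0\}\times\Sp^{n-1}(r)\subset M_\infty$, let $z$ be the centre of the round sphere $F_\infty(\Sigma)$, and let $v=\Gamma'(0)$. Along $\Sigma$, the vector $G=F_\infty-z=-\zeta/|\zeta|^2$ is normal and $\ip G\cH=-(n-1)/n$. Thus the field of Claim 2 equals $T/n$ on $\Sigma$, and its flux through $\Sigma$ is not zero.

By smooth convergence, for large $j$ the field $X_j$ built on $M^n$ from $v$ and $F-F(o_j)-z$ has non-zero flux through the embedded sphere $\Sigma_j=\varphi_j(\Sigma)$. Since $M^n$ is simply connected, $\Sigma_j$ separates it into two domains. Neither is relatively compact, because $\dv X_j=0$. So $M^n$ has at least two ends, and therefore contains a line.

Claims 1 and 3 prove the proposition.
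\end{proof}

Applied to the universal cover, case (B) gives Theorem \ref{ricci}(i).

We now consider two-sided CMC hypersurfaces of $\mathbb Q^{n+1}_c$, which denotes $\Sp^{n+1}_c$ for $c>0$ and $\R^{n+1}$ for $c=0$. We regard $A$ and $\Phi$ as endomorphisms, and write $\lambda_1\le\dots\le\lambda_n$ for the principal curvatures. Simons' identity is
\begin{equation}\label{simons}
\Delta A=q(A),\qquad q(x)=\sum_j(x-\lambda_j)(c+x\lambda_j)=nHx^2+(nc-|A|^2)x-ncH .
\end{equation}
We shall also use Okumura's inequality \cite{okumura}: a traceless symmetric $\Psi$ satisfies
\begin{equation}\label{oku}
\tr\Psi^3\ge-\frac{n-2}{\sqrt{n(n-1)}}|\Psi|^3,
\end{equation}
with equality only if $n-1$ of its eigenvalues are equal and non-negative.

Let $c,H\ge0$ with $c+H^2=1$. A \emph{model} for $(c,H)$ is an ordered list of $n$ numbers with mean $H$ which is either constant, or takes two values $\sigma_1<\sigma_2$, with multiplicities $m_1,m_2$, such that
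\[
c+\sigma_1\sigma_2=0,\qquad\text{and}\qquad m_1=1\ \text{ if }H>0.
\]
For each $(c,H)$ there are finitely many models. The next lemma is contained in \cite[Theorem 1.1]{mmrs} when $c>0$. We need $c=0$ as well, in order to obtain a constant independent of $H$.

\begin{lemma}\label{models}
Let $M^n\to\mathbb Q^{n+1}_c$ be a complete two-sided CMC hypersurface with $c,H\ge0$, $c+H^2=1$ and $Q\le0$. Then $\nabla A=0$ and the principal curvatures form a model.
\end{lemma}

\begin{proof}
We may assume that $M^n$ is simply connected. By \eqref{simons} and \eqref{oku},
\[
\tfrac12\Delta|\Phi|^2=|\nabla A|^2+|\Phi|^2(n-|\Phi|^2)+nH\tr\Phi^3\ge|\nabla A|^2-Q|\Phi|^2\ge0 .
\]
By Proposition \ref{flux}, $M^n$ is compact or a cylinder, and in both cases $|\Phi|$ is constant. Hence $\nabla A=0$ and, if $H>0$, equality holds in \eqref{oku} for $\Phi$. The eigenspaces of $A$ are parallel, so $c+\lambda_i\lambda_j=0$ whenever $\lambda_i\ne\lambda_j$. This allows at most two distinct values.
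\end{proof}

The heart of the proof of Theorem \ref{main} is that two clusters of principal curvatures which are narrow everywhere must collapse to two values.

\begin{proposition}\label{clusters}
Fix a model for $(\bar c,\bar H)$ with two values $\bar\sigma_1<\bar\sigma_2$ and multiplicities $m_1,m_2$. Put $I_1=\{1,\dots,m_1\}$ and $I_2=\{m_1+1,\dots,n\}$. There is $\eta>0$ such that the following holds. If a complete two-sided CMC hypersurface $M^n\to\mathbb Q^{n+1}_c$ satisfies
\[
|c-\bar c|\le\eta,\qquad|\nabla A|\le\eta,\qquad|\lambda_i-\bar\sigma_a|\le\eta\quad(i\in I_a,\ a=1,2)
\]
at every point, then it has everywhere exactly two principal curvatures, of multiplicities $m_1$ and $m_2$.
\end{proposition}

\begin{proof}
All constants, including those implied by $O(\cdot)$, depend only on the model, and $\eta$ is taken small in terms of them. The polynomial \eqref{simons} of the model vanishes at $\bar\sigma_1$ and $\bar\sigma_2$, so it equals $\bar q(x)=n\bar H(x-\bar\sigma_1)(x-\bar\sigma_2)$. From the definition of a model we deduce
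\begin{equation}\label{signs}
\bar q\,'(\bar\sigma_a)\ge0\quad\text{and}\quad\kappa_a:=\bar c+\bar\sigma_a^2>0\qquad\text{whenever }m_a\ge2 .
\end{equation}

The gap between the two clusters gives a smooth $A$-invariant orthogonal splitting $TM=E_1\oplus E_2$, with projections $P_1,P_2$. Let $\sigma_a=\tr(AP_a)/m_a$ and write
\[
A=\sigma_1P_1+\sigma_2P_2+B,\qquad B_a=BP_a .
\]
Each $B_a$ is traceless, and vanishes if $m_a=1$. We must show that $B\equiv0$.

Let $D_XY=\sum_aP_a\nabla_X(P_aY)$. This is a metric connection for which $P_1$ and $P_2$ are parallel. We have $\nabla=D+\Theta$, where each $\Theta_X$ is skew and interchanges $E_1$ and $E_2$. At a given point choose an orthonormal eigenbasis $Ae_i=\lambda_ie_i$, and set
\[
Be_i=\beta_ie_i,\qquad B_{ij}=\ip{Be_i}{e_j},\qquad B_{ij,l}=\ip{(D_{e_l}B)e_i}{e_j},\qquad h_{ijl}=\ip{(\nabla_{e_l}A)e_i}{e_j}.
\]
By the Codazzi equation, $h_{ijl}$ is fully symmetric. In $\nabla_XA=D_XA+[\Theta_X,A]$, the first term is block diagonal and the second is off-diagonal. Hence
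\begin{align}
h_{ijl}&=e_l(\sigma_a)\delta_{ij}+B_{ij,l}&&(i,j\in I_a),\label{diag}\\
h_{ijl}&=(\lambda_i-\lambda_j)\ip{\Theta_{e_l}e_i}{e_j}&&(i,j\text{ in different blocks}).\label{off}
\end{align}
In particular, $B$, $DB$, $d\sigma_a$ and $\Theta$ are $O(\eta)$. If $i\ne j$ belong to $I_a$, then $h_{jji}=h_{ijj}$ gives $e_i(\sigma_a)=B_{ij,j}-B_{jj,i}$. Since $m_1\sigma_1+m_2\sigma_2$ is constant, we conclude that
\begin{equation}\label{cod}
|e_i(\sigma_1)|+|e_i(\sigma_2)|=O(|DB|)\qquad\text{if }i\in I_a\text{ and }m_a\ge2 .
\end{equation}
Set $u=|B|^2+|DB|^2$. We proceed through three claims.

\textbf{Claim 1:} \emph{We have $\frac12\Delta|B|^2\ge|DB|^2-C\eta u$.}

Since $B$ is block diagonal with traceless blocks, $\frac12X|B|^2=\ip B{D_XB}=\ip B{\nabla_XA}$ for every $X$. We differentiate again and use $\nabla_XB=D_XB+[\Theta_X,B]$, \eqref{diag} and \eqref{off}. This yields
\[
\tfrac12\Delta|B|^2=\ip B{\Delta A}+|DB|^2+\mathcal R,\qquad
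\mathcal R=2\sum_{i\in I_1,\,j\in I_2}\frac{\beta_i-\beta_j}{\lambda_i-\lambda_j}\sum_lh_{ijl}^2 .
\]
By \eqref{simons} and \eqref{signs},
\[
\ip B{\Delta A}=\sum_aq'(\sigma_a)|B_a|^2+nH\tr B^3\ge-C\eta|B|^2 .
\]
The obvious bound $\mathcal R=O(\eta^2|B|)$ is only linear in $B$, so we need a cancellation. Let $i\in I_1$ and $j\in I_2$. Each $l$ shares a block with $i$ or with $j$. The symmetry of $h$ and \eqref{diag} therefore give
\[
\sum_lh_{ijl}^2=e_j(\sigma_1)^2+e_i(\sigma_2)^2+O(\eta|DB|).
\]
Moreover $(\lambda_i-\lambda_j)^{-1}=(\sigma_1-\sigma_2)^{-1}+O(|B|)$. The $\beta_i$ sum to zero on each block, whence
\[
\mathcal R=\frac2{\sigma_1-\sigma_2}\Big(m_2\sum_{i\in I_1}\beta_i\,e_i(\sigma_2)^2-m_1\sum_{j\in I_2}\beta_j\,e_j(\sigma_1)^2\Big)+O(\eta u).
\]
The sum over a block of rank one vanishes. The sum over a block of higher rank is $O(\eta|B||DB|)$ by \eqref{cod}. So $\mathcal R=O(\eta u)$, and the claim follows.

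\textbf{Claim 2:} \emph{There are constants $\kappa,C_1>0$ and a smooth vector field $Z$ such that $|Z|\le C|B||DB|$ and}
\[
\dv Z\ge\kappa|B|^2-C_1|DB|^2-C\eta u .
\]

For each $a$ with $m_a\ge2$ put
\[
Z_a=\sum_{i,j,l\in I_a}\big(B_{jl}B_{il,j}-B_{il}B_{jl,j}\big)e_i .
\]
This is a contraction of $B$, $DB$ and $P_a$, so it is globally defined. Since $\Theta=O(\eta)$, we have $\dv Z_a=\tr(DZ_a)+O(\eta u)$. Since $DP_a=0$,
\[
\tr(DZ_a)=\sum_{i,j,l\in I_a}\Big\{B_{jl,i}B_{il,j}-B_{il,i}B_{jl,j}+B_{jl}\big\langle(D^2_{e_i,e_j}B-D^2_{e_j,e_i}B)e_l,e_i\big\rangle\Big\}.
\]
The first two terms are $O(|DB|^2)$. The torsion of $D$ is $\Theta_YX-\Theta_XY=O(\eta)$, so the Ricci identity gives
\[
D^2_{X,Y}B-D^2_{Y,X}B=[R^D(X,Y),B]+O(\eta|DB|)
\]
for unit vectors $X,Y$. The curvature $R^D(X,Y)$ is the block diagonal part of $R(X,Y)$ minus $[\Theta_X,\Theta_Y]$. By the Gauss equation, for $i,j,l\in I_a$,
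\[
R^D(e_i,e_j)e_l=\kappa_a(\delta_{jl}e_i-\delta_{il}e_j)+O(\eta).
\]
Using $\tr B_a=0$, we obtain
\[
\sum_{i\in I_a}\ip{[R^D(e_i,e_j),B]e_l}{e_i}=m_a\kappa_aB_{jl}+O(\eta|B|).
\]
Thus $\dv Z_a\ge m_a\kappa_a|B_a|^2-C|DB|^2-C\eta u$. In view of \eqref{signs}, the sum $Z$ of the fields $Z_a$ has the required properties.

\textbf{Claim 3:} \emph{The tensor $B$ vanishes identically.}

Let $W=\frac12\nabla|B|^2+(2C_1)^{-1}Z$. By Claims 1 and 2, there are $\delta,C_2>0$, independent of $\eta$, such that for small $\eta$
\[
\dv W\ge\delta u,\qquad|W|\le C_2u .
\]
Put $s=\delta/(2C_2)$ and let $\rho$ be the distance from a fixed point. We have $c+\lambda_i\lambda_j\ge-C\eta$ for all $i,j$, so $\Ric\ge-C\eta$. By Bishop's comparison theorem, the volume of $\{\rho<R\}$ grows at most like $e^{C\sqrt\eta R}$. Hence $e^{-s\rho}$ is integrable if $\eta$ is small, and so is $ue^{-s\rho}$, because $u$ is bounded. We integrate $\dv W$ against the compactly supported Lipschitz function $(e^{-s\rho}-e^{-sR})_+$ and let $R\to\infty$. We find
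\[
\delta\int_Mue^{-s\rho}\le s\int_M|W|e^{-s\rho}\le\frac\delta2\int_Mue^{-s\rho}.
\]
Therefore $u\equiv0$.
\end{proof}

Hypersurfaces with two principal curvatures were described by Otsuki \cite{otsuki} and by do Carmo \& Dajczer \cite{dajczer}. We include the global form that we need.

\begin{lemma}\label{two}
Let $f:M^n\to\Sp^{n+1}$ be a complete, simply connected CMC hypersurface with exactly two principal curvatures at each point. If both are multiple, then $M^n$ is a product of two spheres. Otherwise $f$ has the form \eqref{rot}, and \eqref{ode} holds.
\end{lemma}

\begin{proof}
The multiplicities are constant, and we may use \eqref{diag}--\eqref{cod} with $B=0$. If $m_1,m_2\ge2$, then $d\sigma_a=0$. Two of any three indices lie in the same block, so $\nabla A=0$. Such a hypersurface is a product of spheres; see \cite{lawson}, and \cite[Section 2]{mmrs} for the global statement.

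Otherwise, let $\mu$ be the simple principal curvature and $T$ a unit eigenvector field for it. Let $\lambda$ be the other one, and let $E=T^\perp$. Both $\lambda$ and $\mu$ are constant along $E$, and \eqref{diag}, \eqref{off} give
\[
\nabla_TT=0,\qquad\nabla_YT=wY\quad(Y\in E),\qquad w=\frac{T(\lambda)}{\mu-\lambda}.
\]
So $T=\nabla t$ for some function $t$. The flow of $T$ identifies $M^n$ with $\R\times L$, where $L=t^{-1}(0)$, and $\lambda,\mu,w$ depend only on $t$. The Gauss equation gives $w'+w^2=-(1+\lambda\mu)$.

Let $\nu$ be the unit normal and $\zeta=-wT+\lambda\nu-f$. For sections $Y,Y'$ of $E$, differentiation in $\R^{n+2}$ gives
\[
dY'(Y)-\ip Y{Y'}\zeta\in E,\qquad dY'(T)\in E,\qquad d\zeta(Y)=-|\zeta|^2Y,\qquad d\zeta(T)=-w\zeta .
\]
Thus $V=E\oplus\R\zeta$ is a fixed $n$-dimensional subspace, and $r=1/|\zeta|$ is a function of $t$ with $r'=wr$. The map $y=-r\zeta$ is independent of $t$. It is a local homothety from the complete manifold $L$ to the unit sphere of $V$, hence a diffeomorphism. Finally, $\Gamma=f-ry$ depends only on $t$ and is orthogonal to $V$. This proves \eqref{rot}.

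From $\lambda'=w(\mu-\lambda)=-nw(\lambda-H)$ we get $\lambda=H+Kr^{-n}$. Then $r^{-2}=w^2+\lambda^2+1$ and $|\Phi|^2=n(n-1)(\lambda-H)^2$ give \eqref{ode}. We also record that
\begin{equation}\label{second}
r''=-(1+\lambda\mu)\,r .
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that no $\eps$ works. Then there are complete CMC hypersurfaces $f_j:M_j\to\Sp^{n+1}$, none of which is of type (a), (b) or (c), satisfying the pinching condition with $\eps=1/j$. Passing to universal covers, we may assume that they are simply connected, and so two-sided.

We rescale so that the ambient curvature $c_j$ and the mean curvature $H_j$ satisfy $c_j+H_j^2=1$. The pinching condition becomes $|\Phi_j|^2\le(1+1/j)b_j^2$, where $b_j$ is the positive root of $x^2+\frac{n(n-2)}{\sqrt{n(n-1)}}H_jx-n$. Note that $1<b_j\le\sqrt n$. Along a subsequence, $(c_j,H_j)\to(\bar c,\bar H)$.

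Take arbitrary points $o_j\in M_j$. After rigid motions of $\R^{n+2}$, we may assume that $f_j(o_j)=0$ and that the ambient sphere is centred at $(0,\dots,0,c_j^{-1/2})$. These spheres converge smoothly on compact sets to a copy of $\mathbb Q^{n+1}_{\bar c}$. By Lemma \ref{cpt}, a subsequence of the $f_j$ converges, together with the unit normals, to a complete two-sided hypersurface of $\mathbb Q^{n+1}_{\bar c}$ with mean curvature $\bar H$ and $Q\le0$. By Lemma \ref{models}, the limit has $\nabla A=0$ and its principal curvatures form a model for $(\bar c,\bar H)$.

The points $o_j$ were arbitrary. Therefore $\sup_{M_j}|\nabla A_j|\to0$, and the distance from the ordered list of principal curvatures of $f_j$ to the finite set of models tends to zero uniformly on $M_j$. As $M_j$ is connected, along a subsequence the principal curvatures converge uniformly to a single model. There are two cases.

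\textbf{Case 1:} The model is constant. Then $|\Phi_j|<b_j$ for large $j$, and Lemma \ref{models} gives $\nabla A_j=0$. So $f_j$ is of type (a) or (b).

\textbf{Case 2:} The model takes two values. For large $j$, Proposition \ref{clusters} shows that $f_j$ has exactly two principal curvatures. By Lemma \ref{two}, $f_j$ is of type (b) or (c); note that \eqref{rot} with constant $r$ covers a product.

Both cases contradict the choice of $f_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ricci}{\rm(ii)}]
Let $f_j:M_j\to\Sp^{n+1}$ be complete, non-compact, simply connected minimal hypersurfaces with $\Ric\ge-1/j$. It suffices to show that some $f_j$ is rotational. Since $\Ric=(n-1)g-A^2$, the second fundamental forms are uniformly bounded.

Every pointed limit is non-compact, for otherwise the embeddings $\varphi_j$ of Lemma \ref{cpt} would be onto. It also has $\Ric\ge0$, so it covers $T^{n,1}$ by part (i). As in the previous proof, $\nabla A_j\to0$ uniformly and, along a subsequence, the principal curvatures converge uniformly to a model for $(1,0)$ in which one value is simple. Proposition \ref{clusters} and Lemma \ref{two} finish the proof.
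\end{proof}

\section{The higher-codimensional case}

Let $f:M^n\to\Sp^{n+p}$ have parallel mean curvature vector $\bH$, and let $H=|\bH|$. For compact $M^n$, $p\ge2$ and $H\ne0$, the theorem of Santos \cite{santos} classifies the immersions with
\begin{equation}\label{santos}
\Big(2-\frac1{p-1}\Big)|\Phi|^2+\frac{n(n-2)}{\sqrt{n(n-1)}}|\Phi_\bH|\le n(1+H^2).
\end{equation}
The complete case is treated in \cite[Theorem 3.1]{mmrs} for $n\le6$, under a hypothesis which implies \eqref{santos}. We need no upper bound on the dimension, and we can lower the first coefficient to $1$ in every codimension.

\begin{theorem}\label{pmc}
Let $n\ge3$, $p\ge1$, and let $f:M^n\to\Sp^{n+p}$ be a complete immersion with parallel mean curvature vector, possibly zero. Suppose that
\begin{equation}\label{pinch}
|\Phi|^2+\frac{n(n-2)}{\sqrt{n(n-1)}}|\Phi_\bH|\le n(1+H^2).
\end{equation}
Then one of the following holds:
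\begin{enumerate}[\rm(i)]
\item equality holds in \eqref{pinch}, and $M^n$ covers a product
\[
\Sp^1(a)\times\Sp^{n-1}(r)\subset\Sp^{n+1}\big(\sqrt{a^2+r^2}\big)\subset\Sp^{n+p},\qquad r^2\le(n-1)a^2;
\]
\item $M^n$ is compact with finite fundamental group, and $f$ is a minimal immersion with $|\Phi|^2\le n(1+H^2)$ into a sphere of curvature $1+H^2$. This sphere is $\Sp^{n+p}$ if $H=0$, and a totally umbilic hypersphere of it if $H\ne0$.
\end{enumerate}
\end{theorem}

\begin{proof}
We view the lift of $f$ to the universal cover $\widetilde M$ as an immersion $F$ into $\R^{n+p+1}$. Its mean curvature vector $\cH$ is parallel and non-zero, and \eqref{pinch} says that $Q\le0$.

Suppose first that $\widetilde M$ is not compact. By Proposition \ref{flux}, $F$ is a cylinder. Its image is bounded, so $\Gamma$ is a circle, of radius $a$ say. The affine span of the image meets $\Sp^{n+p}$ in the sphere $\Sp^{n+1}(\sqrt{a^2+r^2})$. Since $\Ric(T,T)=0$, Lemma \ref{alg} gives $Q=0$ and
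\begin{equation}\label{radii}
0\ge\Phi_\cH(T,T)=\frac{n-1}{n^2}\Big(\frac1{a^2}-\frac{n-1}{r^2}\Big).
\end{equation}
This is case (i).

Suppose now that $\widetilde M$ is compact. We argue with a Simons type formula, in the spirit of \cite{santos}. Because $\cH$ is parallel, $\Psi=\Phi_\cH$ is a traceless Codazzi tensor, and by the Ricci equation it commutes with all shape operators. In an orthonormal eigenbasis $\Psi e_i=\psi_ie_i$, we thus have $\alpha(e_i,e_j)=0$ whenever $\psi_i\ne\psi_j$. The Bochner formula for Codazzi tensors, the Gauss equation and \eqref{oku} give
\begin{align*}
\tfrac12\Delta|\Psi|^2-|\nabla\Psi|^2&=\frac12\sum_{i,j}\ip{\alpha(e_i,e_i)}{\alpha(e_j,e_j)}(\psi_i-\psi_j)^2\\
&=n|\cH|^2|\Psi|^2+n\tr\Psi^3-\Big|\sum_i\psi_i\Phi(e_i,e_i)\Big|^2\ \ge\ -Q|\Psi|^2\ \ge\ 0 .
\end{align*}
Integrating, we see that $\Psi$ is parallel and that equality holds in \eqref{oku}. If $\Psi\ne0$, it has a simple eigenvalue. Then the simply connected manifold $\widetilde M$ carries a parallel unit vector field. Such a field is a gradient, which is impossible on a compact manifold.

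Hence $\Psi=0$, that is, $A_\cH=|\cH|^2\,\mathrm{Id}$. So $z=F+\cH/|\cH|^2$ is constant, and $F$ is minimal in the sphere of centre $z$ and curvature $|\cH|^2=1+H^2$. From $z=(H^2f+\bH)/(1+H^2)$ we get $\ip{f-z}z=0$, and $z=0$ exactly when $H=0$. This is case (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{minimal}]
For $H=0$, condition \eqref{pinch} is $|A|^2\le n$, so Theorem \ref{pmc} applies. In case (i) we have $\Phi_\cH=0$, and \eqref{radii} gives $r^2=(n-1)a^2$. Then $1=|\cH|^2=1/(na^2)$, so the product is $T^{n,1}$ in a great $\Sp^{n+1}$. In case (ii), $M^n$ is compact with finite fundamental group. The last assertion follows, since $T^{n,1}$ is on the list in (GJL).
\end{proof}

\begin{remark}
In case (ii) of Theorem \ref{pmc}, one can rescale and apply (GJL), or \cite{simons,lawson,chern} in codimension one. Then $M^n$ is a totally umbilic sphere, or it covers a Clifford torus or is the standard $\mathbb{CP}^2$, minimally placed in a sphere of curvature $1+H^2$. This classifies all complete solutions of \eqref{pinch}.

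The extension of Santos' theorem does not use (GJL). Indeed, \eqref{santos} implies \eqref{pinch}, and in case (ii) it becomes exactly Simons' bound for a minimal submanifold of codimension $p-1$ in $\Sp^{n+p-1}_{1+H^2}$, to which \cite{simons,chern} apply. Since the case $n=2$ of \eqref{santos} is covered by \cite[Theorem 3.1]{mmrs}, Santos' theorem holds for complete submanifolds in every dimension and codimension.
\end{remark}

\end{document}
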